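\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[One-forms on threefolds via vector fields]{One-forms without zeros on threefolds via vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hao and Schreieder's theorem that Kotschick's conjecture holds for smooth complex projective threefolds, and of their classification of the threefolds which fibre over the circle.
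The birational study of elliptic threefolds and of families of abelian and bi-elliptic surfaces is replaced by one application of the Bochner formula, which turns a holomorphic one-form into a holomorphic vector field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{One-forms and fibrations over the circle}
Let $X$ be a smooth complex projective variety.
The \emph{Aomoto complex} of a holomorphic one-form $\omega$ on $X$ is $(H^\ast(X,\C),\wedge\omega)$.
We call $\omega$ \emph{acyclic} if the Aomoto complex of $\tau^\ast\omega$ is exact for every finite \'etale cover $\tau:X'\to X$.
This paper compares three properties:
\begin{enumerate}[(A)]
\item some holomorphic one-form on $X$ has no zeros;
\item some closed real one-form on $X$ has no zeros, which by \cite{Ti} means that $X$ is a $C^\infty$-fibre bundle over $S^1$;
\item some holomorphic one-form on $X$ is acyclic.
\end{enumerate}
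Taking real parts gives (A) $\Rightarrow$ (B), and Kotschick \cite{Ko} conjectured the converse.
Schreieder \cite{Sch} introduced (C), proved (B) $\Rightarrow$ (C) and settled the case of surfaces.
Our aim is a simpler proof of the following result of Hao and Schreieder.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{thm:ABC}
For smooth complex projective threefolds, (A) $\Leftrightarrow$ (B) $\Leftrightarrow$ (C).
\end{theorem}

Pietig \cite{Pi1} extended this to K\"ahler threefolds.
In dimension five, both (B) $\Rightarrow$ (A) and (C) $\Rightarrow$ (B) fail, by work of Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW1,CKSW2}.

\subsection{The classification}
The same argument gives the two stronger forms of Theorem \ref{thm:ABC} found in \cite{HS}.

\begin{theorem}[{\cite[Theorem 1.3]{HS}}]\label{thm:class}
For a smooth complex projective threefold $X$, each of (A), (B) and (C) is equivalent to:
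\begin{enumerate}
\item[(D)] the minimal model program gives a birational morphism $\sigma:X\to X^{\min}$, with $X^{\min}$ smooth and projective, which has the following properties.
\begin{enumerate}
\item[(1)] $\sigma$ is a composition of blow-ups whose centres are smooth elliptic curves, none of which maps to a point of $\Alb(X^{\min})$.
\item[(2)] $X^{\min}$ has a smooth morphism $\pi$ onto an abelian variety $A\neq0$.
\item[(3)] For $\kappa(X)\geq0$, there is a finite \'etale cover $A'\times S'\to X^{\min}$, with $A'$ abelian and $S'$ smooth and projective, such that each $A'\times\{s'\}$ is finite \'etale over $A$.
\item[(4)] For $\kappa(X)=-\infty$, either $X^{\min}$ is a smooth del Pezzo fibration over an elliptic curve, or it is a conic bundle $f:X^{\min}\to S$ over a smooth projective surface satisfying (A), (B) and (C).
In the second case $\pi$ factors through $S$; and if $f$ is not smooth, then $\dim A=1$ and the discriminant of $f$ consists of disjoint smooth elliptic curves, each \'etale over $A$.
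\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{HS}}]\label{thm:form}
A holomorphic one-form on a smooth complex projective threefold is acyclic if and only if it has no zeros.
\end{theorem}

The arXiv version of \cite[Theorem 1.3]{HS} lists one more condition, a homotopy-theoretic weakening (B') of (B).
As worded there, it does not imply (A).
In the appendix we give a counterexample, and prove that (B') is equivalent to the other conditions once it is imposed on all finite covers.

\subsection{Around the Bochner formula}
Most of the work in \cite{HS} goes into splitting an abelian variety off an \'etale cover of a minimal threefold.
This is done case by case.
It uses Nakayama's standard elliptic fibrations, $\Q$-factorializations and flops, a theorem of Campana and Peternell on two-forms, orbifold covers, Simpson's theorem on torsion points, and the Beauville--Bogomolov decomposition.
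Splitting theorems in all dimensions were later found by Church \cite{Ch} and by Hao, Wang and Zhang \cite{HWZ}, with a K\"ahler analogue by Pietig \cite{Pi2}.
These rest on a study of relative Albanese varieties and automorphism or isomorphism schemes over an open part of the base of the Iitaka fibration.

We use the following statement instead.
Its proof takes a page and does not look at the structure of any fibre.

\begin{theorem}\label{thm:bochner}
Let $X$ be a smooth complex projective variety with $K_X$ semi-ample, let $f:X\to S$ be its Iitaka fibration, and let $\alpha$ be a holomorphic one-form on $X$.
Then $\alpha$ vanishes on every subvariety which $f$ maps to a point, or there is a holomorphic vector field $v$ on $X$ with $\alpha(v)=1$.
\end{theorem}

In the second case $\alpha$ has no zeros, and the abelian variety to be split off is $\Aut^0(X)$.
For $\kappa(X)=0$ this is the classical argument of Bochner and Calabi.
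The description of harmonic forms that we use comes from Enoki's proof \cite{En} of Koll\'ar's injectivity theorem, see also \cite{Ta}.
Our addition is to observe that the harmonic representatives of $s\bar\alpha$, for varying pluricanonical forms $s$, glue to a vector field after division by $s$.

\subsection{What is kept from earlier proofs}
Like \cite{HS}, we rely on Mori's list of extremal contractions, abundance for threefolds, Miyaoka's inequality and the invariant cycle theorem.
We assume no result of \cite{HS} or \cite{Sch}, and none of the splitting theorems above.
Several ideas are nevertheless due to Hao and Schreieder: the reduction in Section \ref{sec:mmp}; the use of $c_1c_2=0$, which they trace to Grassi, and the monodromy argument for $\kappa=2$ in Proposition \ref{prop:field}; and the outline of Section \ref{sec:mfs}.
The arguments for (B) $\Rightarrow$ (C) and in Proposition \ref{prop:B''} follow \cite{Sch} and a suggestion of Botong Wang recorded there.

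Apart from Theorem \ref{thm:bochner}, there are two further savings.
The formal Lemma \ref{lem:basic}(4) excludes all unwanted divisors.
Lemma \ref{lem:curve} serves both for Kodaira dimension one and for del Pezzo fibrations, so that neither the zero scheme of $\omega$ nor non-normal del Pezzo surfaces have to be studied.

\subsection*{Conventions and notation}
Varieties are irreducible and defined over $\C$.
Ambient varieties are smooth and projective, except that the base of an Iitaka fibration is only normal.
An \'etale cover is finite and connected, and pullbacks of a form are often denoted by the same letter.
A one-form \emph{vanishes on} a subvariety if its pullback to a resolution of that subvariety is zero.
Vector fields are holomorphic, so that $\alpha(v)$ is a constant for every holomorphic one-form $\alpha$.
We write $e$ for the topological Euler characteristic.

\section{Preliminaries}

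\subsection{Basic properties of acyclic forms}
For a holomorphic one-form $\omega$, let $L_\omega$ be the rank one local system given by the flat connection $d+\omega+\bar\omega$.
The next lemma is well known, cf.\ \cite{GL,Sch}.

\begin{lemma}\label{lem:twisted}
Let $t\neq0$ be real.
The Aomoto complex of $\omega$ is exact if and only if $H^\ast(X,L_{t\omega})=0$.
If $\omega$ has no zeros, then it is acyclic.
\end{lemma}

\begin{proof}
We may assume $t=1$.
Let $\mathcal A$ be the space of smooth complex forms on $X$.
By the K\"ahler identities for the Higgs bundle $(\OO_X,\omega)$, the differentials $d+\omega+\bar\omega$ and $\db+\omega$ on $\mathcal A$ have isomorphic cohomology \cite[Lemma 2.2]{Si}.
Consider the maps of bounded double complexes
$$
(\mathcal A,\db,\omega)\longleftarrow(\ker\partial,\db,\omega)\longrightarrow(\ker\partial/\operatorname{im}\partial,0,\omega).
$$
By the $\partial\db$-lemma they are quasi-isomorphisms for the first differential, hence for the total one.
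The right-hand side is the Aomoto complex, which proves the first claim.
If $\omega$ has no zeros, then $(\mathcal A,\omega)$ is exact, and so is the total complex on the left.
The same holds on each \'etale cover.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $\omega$ be an acyclic form on $X$.
\begin{enumerate}[(1)]
\item We have $\omega\neq0$ and $e(X)=\chi(\OO_X)=0$.
\item If $\omega=g^\ast\eta$ for a surjective morphism $g:X\to Y$, then $\eta$ is acyclic.
\item The pullback of $\omega$ to any product $X\times T$ is acyclic.
\item If $\omega$ vanishes on subvarieties $V,W\subset X$, then $[V]\cup[W]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the exactness of the Aomoto complex and of its direct summand $(H^{\ast,0}(X),\wedge\omega)$.

Let $g$ be any surjective morphism, $d$ its relative dimension and $h$ an ample class on its source.
A multiple of $x\mapsto g_\ast(h^d\cup x)$ is a left inverse of $g^\ast$.
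By the projection formula, the Aomoto complex of a form $\eta$ is thus a direct summand of that of $g^\ast\eta$.
For (2), apply this to a component of $X\times_YY'$ which dominates a given \'etale cover $Y'$ of $Y$.
For (3), note that every \'etale cover of $X\times T$ is dominated by a product of \'etale covers, where the K\"unneth formula gives exactness.

In (4), the projection formula gives $\omega\cup[V]=\omega\cup[W]=0$.
By exactness $[V]=\beta\cup\omega$ for some $\beta$, and so $[V]\cup[W]=0$.
\end{proof}

\subsection{Monodromy}

\begin{theorem}[{\cite[4.1.1 and 4.2.9]{De}}]\label{thm:deligne}
Let $f:X\to S$ be a surjective morphism which is smooth over a smooth dense open subset $U\subset S$.
Let $F$ be a fibre over $U$ and let $\Gamma$ be the monodromy group of $\pi_1(U)$ on $H^i(F,\C)$.
Then the image of $H^i(X,\C)\to H^i(F,\C)$ is the space of $\Gamma$-invariants.
The Zariski closure of $\Gamma$ has semisimple identity component; in particular, $\Gamma$ is finite if it is abelian.
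\end{theorem}

The following lemma is close to results of Dutta, Hao and Liu \cite{DHL}.

\begin{lemma}\label{lem:curve}
Let $f:X\to C$ be a morphism with connected fibres onto a curve, and let $\eta$ be a holomorphic one-form on $C$ such that $f^\ast\eta$ is acyclic.
Then $C$ is elliptic, and after base change to an \'etale cover of $C$, the monodromy on the cohomology of a smooth fibre is trivial.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, $C$ is elliptic and $\eta\neq0$.
Let $U\subset C$ be the set of regular values and put $R^i=R^if_\ast\C$.
The group $H^2(C,R^i\otimes L_{t\eta})$ vanishes unless $L_{-t\eta}|_U$ is a quotient of $R^i|_U$.
This happens for only finitely many real $t$, so we can fix $t\neq0$ such that the group vanishes for all $i$.
The Leray spectral sequence of $f^\ast L_{t\eta}$ then degenerates.
Its limit is zero by Lemma \ref{lem:twisted}, and so $R^i\otimes L_{t\eta}$ has no cohomology.

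In particular, $R^i$ has no nonzero section with finite support.
Hence each stalk $R^i_c$ injects into a nearby stalk, whose dimension we call $r$.
Since $e(C)=0$,
$$
0=\chi(C,R^i\otimes L_{t\eta})=\sum_{c\in C\setminus U}(\dim R^i_c-r).
$$
All these injections are therefore bijective, and $R^i$ is a local system on $C$.
Its monodromy is abelian, hence finite by Theorem \ref{thm:deligne}.
\end{proof}

\section{Reduction to minimal models and Mori fibre spaces}\label{sec:mmp}

\begin{theorem}[{\cite[Theorems 3.3 and 3.5]{Mo}, see also \cite[\S1.4]{IP}}]\label{thm:mori}
Let $X$ be a threefold with $K_X$ not nef.
Then there is an extremal contraction $f:X\to Y$.
It satisfies $\rho(X)=\rho(Y)+1$ and $Rf_\ast\OO_X=\OO_Y$, and is of one of the following types:
\begin{enumerate}[(1)]
\item the blow-up of a smooth curve in a smooth projective threefold;
\item the contraction of a rational surface $D$ with $D^3\neq0$ to a point;
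\item a conic bundle over a smooth surface;
\item a del Pezzo fibration over a smooth curve, which is a $\CP^2$-bundle if its general fibre is $\CP^2$;
\item the map to a point.
\end{enumerate}
\end{theorem}

In the last three cases $X$ is a \emph{Mori fibre space}.
Then $h^{1,0}(X)=h^{1,0}(Y)$, so every holomorphic one-form on $X$ comes from $Y$.

\begin{proposition}\label{prop:mmp}
Let $\omega$ be an acyclic form on a threefold $X$.
The minimal model program for $X$ is a morphism $\sigma:X\to X^{\min}$ composed of blow-ups of smooth elliptic curves on which $\omega$ does not vanish.
The threefold $X^{\min}$ is smooth, $\omega$ is acyclic on it, and it has nef canonical bundle or is a Mori fibre space over a curve or a surface.
\end{proposition}

\begin{proof}
Type (5) is excluded because $\omega\neq0$.
Type (2) is excluded by Lemma \ref{lem:basic}(4), because $\omega$ vanishes on the rational surface $D$.
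In type (1), with centre $C$, the form $\omega$ descends to $Y$, where it is acyclic by Lemma \ref{lem:basic}(2).
As modules over $H^\ast(Y)$, we have $H^\ast(X)=H^\ast(Y)\oplus H^{\ast-2}(C)$.
So the Aomoto complex of $\omega|_C$ is exact, which means that $C$ is elliptic and $\omega|_C\neq0$.
Now use induction on $\rho(X)$.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $X\to Y$ be the blow-up of a smooth elliptic curve $C$ in a threefold.
If a holomorphic one-form $\alpha$ on $Y$ has no zeros and $\alpha|_C\neq0$, then its pullback to $X$ has no zeros.
\end{lemma}

\begin{proof}
The form $\alpha|_C$ has no zeros, and the exceptional divisor is smooth over $C$.
\end{proof}

\section{1-forms on minimal threefolds}

For minimal models, everything will be deduced from the following result, which is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:nef}
Let $\omega$ be an acyclic form on a variety $X$ with $K_X$ nef and $\dim X\leq3$.
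Then there is a vector field $v$ on $X$ with $\omega(v)=1$.
In particular, $\omega$ has no zeros and $\Aut^0(X)$ is non-trivial.
\end{theorem}

The passage from vector fields to products is classical.

\begin{lemma}\label{lem:split}
If $K_X$ is nef, then $G=\Aut^0(X)$ is an abelian variety.
There are a smooth morphism $\pi:X\to A$ onto an abelian variety and a $G$-equivariant \'etale cover $G\times Y\to X$, such that each $G\times\{y\}$ is finite \'etale over $A$.
\end{lemma}

\begin{proof}
The group $G$ acts on $\Alb(X)$ by translations, and the resulting homomorphism $G\to\Alb(X)$ has affine kernel by the theorem of Nishi and Matsumura \cite{Ma}.
As $X$ is not uniruled, $G$ contains neither $\mathbb G_a$ nor $\mathbb G_m$.
So the kernel is finite and $G$ is an abelian variety.
By Poincar\'e reducibility there is a quotient $A$ of $\Alb(X)$ such that $G\to A$ is an isogeny.
The induced map $\pi:X\to A$ is equivariant, hence smooth.
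The action map $G\times\pi^{-1}(0)\to X$ is the base change of $G\to A$ along $\pi$, so it is finite \'etale.
Take for $Y$ a component of $\pi^{-1}(0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:bochner}}

Let $n=\dim X$ and fix a K\"ahler metric on $X$.
It gives a $\C$-linear bundle isomorphism $u\mapsto u^\sharp$ from $(0,1)$-forms to $(1,0)$-vectors, characterized by
$$
\beta(u^\sharp)=\langle u,\bar\beta\rangle\quad\text{for all $(1,0)$-forms }\beta .
$$
We use the same notation for forms with values in a line bundle.

Let $L$ be a hermitian line bundle, and view its curvature $\theta$ as a hermitian form on $T_X$.
Give $K_X\otimes L$ the product of the metric induced on $K_X$ by the K\"ahler metric and the metric of $L$.
For a smooth $(0,1)$-form $u$ with values in $K_X\otimes L$, the Bochner--Kodaira formula says
\begin{equation}\label{eq:BK}
\|\db u\|^2+\|\db^\ast u\|^2=\|\db u^\sharp\|^2+\int_X\theta(u^\sharp,u^\sharp).
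\end{equation}
This is the identity $\Delta''=\Delta'+[i\Theta_L,\Lambda]$ of \cite[VII.1]{Dem}, applied to $u$ as an $L$-valued $(n,1)$-form.
Indeed, $D'u=0$ for degree reasons, and up to unit factors the Hodge star takes $u$ to $u^\sharp$ and $D'^\ast u$ to $\db u^\sharp$.

\begin{proof}[Proof of Theorem \ref{thm:bochner}]
Choose $m\geq2$ and an embedding $S\subset\CP^N$ such that $M:=K_X^{m}=f^\ast\OO(1)$, and regard $f$ as a map to $\CP^N$.
For $k\geq1$ write $M^k=K_X\otimes L$ with $L=K_X^{km-1}$.
Equip $L$ with the $\frac{km-1}{m}$-th power of the Fubini--Study metric of $M$, and $M^k$ with the product metric described above.
Then $\theta$ is a positive multiple of the pullback of the Fubini--Study form, so it is semi-positive with kernel $\ker df$.
By \eqref{eq:BK}, an $M^k$-valued $(0,1)$-form $u$ satisfies
\begin{equation}\label{eq:harm}
u\text{ is harmonic}\quad\Longleftrightarrow\quad u^\sharp\text{ is holomorphic and }df(u^\sharp)=0 .
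\end{equation}
The right-hand side shows that multiplication by a holomorphic section of $M$ takes harmonic forms to harmonic forms.

For $s\in H^0(X,M)$, let $u_s$ be the harmonic representative of $[s\bar\alpha]\in H^1(X,M)$.
If $s'$ is another section, then $s'u_s$ and $su_{s'}$ are both harmonic and both represent $[ss'\bar\alpha]$.
Hence
$$
s'u_s=su_{s'} .
$$
Since $M$ is globally generated, the forms $u_s/s$ glue to a smooth $(0,1)$-form $u$ on $X$.
By \eqref{eq:harm}, $v:=u^\sharp$ is a holomorphic vector field.
As $u_s=su$ is the orthogonal projection of $s\bar\alpha$ to the harmonic forms,
$$
\|u_s\|^2=\int_X\langle su,s\bar\alpha\rangle=\alpha(v)\int_X|s|^2 .
$$
If the constant $\alpha(v)$ is nonzero, we rescale $v$ and are done.
Otherwise $u_s=0$, that is, $s\bar\alpha$ is $\db$-exact, for every $s$.
Let $V$ be a subvariety which $f$ maps to a point, and choose $s$ without zeros on $V$.
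Dividing by $s$, we see that the pullback of $\bar\alpha$ to a resolution of $V$ is $\db$-exact.
By Hodge theory it is zero.
\end{proof}

\section{Proof of Theorem \ref{thm:nef}}\label{sec:proof}

Let $X$ be a threefold with $K_X$ nef.
We use that $K_X$ is semi-ample \cite{Ka}, and that $0\leq K_X^3\leq3K_X\cdot c_2(X)$ \cite[Theorem 1.1]{Mi}.

\subsection{A vector field on an \'etale cover}

\begin{proposition}\label{prop:field}
If a threefold $X$ with $K_X$ nef carries an acyclic form $\omega$, then some \'etale cover of $X$ has a nonzero vector field.
\end{proposition}

\begin{proof}
Suppose not.
Let $f:X\to S$ be the Iitaka fibration and $F$ a general fibre.
The Iitaka fibration $f'$ of an \'etale cover $X'$ is given by the Stein factorization of $X'\to S$.
Theorem \ref{thm:bochner} yields:
\begin{enumerate}
\item[$(\ast)$] On each \'etale cover $X'$, all holomorphic one-forms vanish on all subvarieties of fibres of $f'$.
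In particular, $H^1(X',\C)$ restricts to zero on a general fibre.
\end{enumerate}
As $\omega\neq0$, this excludes $\kappa(X)=0$.
By Riemann--Roch, $K_X\cdot c_2(X)=-24\chi(\OO_X)=0$.
Hence $K_X^3=0$, which excludes $\kappa(X)=3$.
In the other two cases we show that $b_1(F)\neq0$, and find an \'etale cover whose Iitaka fibration has fibre $F$ and trivial monodromy on $H^1(F,\C)$.
By Theorem \ref{thm:deligne}, this contradicts $(\ast)$.

\medskip
\textbf{Case 1.} $\kappa(X)=1$.

The class of $F$ is a multiple of $K_X$.
So $e(F)=c_2(X)\cdot F=0$, which forces $b_1(F)\neq0$.
By $(\ast)$, the Albanese map contracts the fibres of $f$, and so $\omega$ comes from the curve $S$.
Lemma \ref{lem:curve} provides the cover.

\medskip
\textbf{Case 2.} $\kappa(X)=2$.

Here $F$ is an elliptic curve.
Let $U\subset S^{\sm}$ be a dense open subset over which $f$ is smooth, and put $R=R^1f_\ast\C|_U$.
Let $C$ be a general hyperplane section of $S$, so that $Y=f^{-1}(C)$ is a smooth member of some $|mK_X|$.
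By adjunction,
$$
e(Y)=mK_X\cdot c_2(X)+m^2(m+1)K_X^3=0 .
$$
On the other hand, $e(Y)$ is the sum of the Euler numbers of the singular fibres of $Y\to C$.
These are positive, except for multiples of smooth elliptic curves \cite[III.11]{BHPV}.
Thus only such multiples occur, and at these the local monodromy is trivial and the $j$-invariant has no pole \cite[V.10]{BHPV}.
It follows that $j$ is constant on the general curve $C$, hence on $U$, and so $R$ has finite monodromy.
Since $C$ meets every curve in $S\setminus U$ transversally at general points, it also follows that $R$ extends to a local system on $S^{\sm}$.

No prime divisor $D\subset X$ is mapped to a point by $f$.
Otherwise $(\ast)$ and Lemma \ref{lem:basic}(4) give $[D]^2=0$.
But for a general very ample surface $H$ we have $K_X^2\cdot H>0$ and $K_X\cdot D\cdot H=0$, so $D^2\cdot H<0$ by the Hodge index theorem on $H$.

The complement of $f^{-1}(S^{\sm})$ therefore has codimension at least two, and $\pi_1(f^{-1}(S^{\sm}))=\pi_1(X)$.
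Hence $f^\ast R$ extends to a local system on $X$ with finite monodromy.
The kernel of its monodromy defines an \'etale cover which is trivial over $F$ and trivializes $f^\ast R$.
This is the required cover.
\end{proof}

\subsection{A vector field on which $\omega$ is nonzero}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Call $(X,\omega)$ \emph{bad} if $K_X$ is nef, $\omega$ is acyclic and $\omega(v)=0$ for all vector fields $v$.
An \'etale cover of a bad pair is bad, as one sees by taking the trace of a vector field.
The product of a bad pair with a curve of genus two is bad by Lemma \ref{lem:basic}(3), because all its vector fields come from the first factor.

If the theorem fails, there is thus a bad pair $(X,\omega)$ of dimension three, and we choose one with $\kappa(X)$ maximal.
By Proposition \ref{prop:field} and Lemma \ref{lem:split}, we may pass to an \'etale cover and assume $X=G\times Y$, with $G$ an abelian variety of dimension $g>0$.
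Since $\omega$ annihilates the vector fields of $G$, it comes from $Y$.
By Lemma \ref{lem:basic}(2), $(Y,\omega)$ is bad.
The product of $Y$ with $g$ curves of genus two is then a bad threefold of Kodaira dimension $\kappa(X)+g$, a contradiction.
\end{proof}

\section{1-forms on Mori fibre spaces}\label{sec:mfs}

\subsection{Preliminaries on surfaces}
We first recover what we need of the classification in \cite{Sch}.

\begin{lemma}\label{lem:surface}
Let $\eta$ be an acyclic form on a surface $S$.
Then $\eta$ has no zeros, the rational curves on $S$ are smooth and pairwise disjoint, and there is a smooth morphism $q:S\to A$ onto an abelian variety $A\neq0$.
Moreover, one of the following holds:
\begin{enumerate}[(a)]
\item $\dim A=1$, and every smooth elliptic curve $D\subset S$ is \'etale over $A$ and satisfies $\eta|_D\neq0$;
\item some \'etale cover of $S$ is an abelian surface.
\end{enumerate}
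\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(4), $S$ contains no $(-1)$-curve.
If $K_S$ is not nef, then, as $\eta\neq0$, $S$ is a $\CP^1$-bundle over a curve $A$ from which $\eta$ is pulled back.
By Lemma \ref{lem:basic}, $A$ is elliptic, and all claims follow, with (a).

If $K_S$ is nef, then $\eta$ has no zeros by Theorem \ref{thm:nef}.
That theorem and Lemma \ref{lem:split} also give $q$ and an \'etale cover $G\times Y\to S$ such that $\eta$ is nonzero on $G$.
Here $Y$ is a point or a curve of positive genus, so $S$ has no rational curves.
If $Y$ is a point or an elliptic curve, then (b) holds.
Otherwise every elliptic curve in $G\times Y$ has the form $G\times\{y\}$, and (a) holds.
\end{proof}

\subsection{Conic bundles}

\begin{theorem}\label{thm:conic}
Let $f:X\to S$ be a three-dimensional Mori fibre space over a surface, with discriminant $\Delta$, and let $\omega=f^\ast\eta$ be acyclic.
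Then $\eta$ and $\omega$ have no zeros.
There is a morphism $q:S\to A$ to an abelian variety $A\neq0$ such that $q\circ f$ is smooth.
If $\Delta\neq\emptyset$, then $\dim A=1$ and $\Delta$ is a disjoint union of smooth elliptic curves which are \'etale over $A$.
\end{theorem}

\begin{proof}
The form $\eta$ is acyclic, so Lemma \ref{lem:surface} applies.
This settles the case $\Delta=\emptyset$, and we assume $\Delta\neq\emptyset$.
By \cite[Chapitre I]{Be}, $\Delta$ is a nodal curve, the fibres over $\Delta^{\sm}$ are pairs of distinct lines, and the fibres over the nodes are double lines.
The lines define an \'etale double cover of $\Delta^{\sm}$.
It is non-trivial over each component.
Otherwise one of the two families of lines would sweep out a divisor which has positive degree on the other lines and degree zero on a smooth fibre, although $f$ is extremal.

\medskip
\textbf{Step 1.} $\Delta$ is a disjoint union of smooth elliptic curves.

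We have $e(X)=2e(S)+e(\Delta^{\sm})$, and so $e(\Delta^{\sm})=0$.
No component of $\Delta^{\sm}$ is simply connected, so each has $e\leq0$.
Hence each has $e=0$, and is an elliptic curve or $\C^\ast$.
Both branches at a node of $\Delta$ would therefore lie on rational curves, which Lemma \ref{lem:surface} forbids.

\medskip
\textbf{Step 2.} $\eta|_D\neq0$ for every component $D$ of $\Delta$.

Only case (b) of Lemma \ref{lem:surface} needs an argument.
Let $S'\to S$ be an \'etale cover by an abelian surface, and choose the origin on a component $D'$ of the preimage of $D$.
Multiplication by $2$ on $S'$ preserves $D'$ and annihilates $H^1(D',\Z/2)$.
After composing $S'\to S$ with it, the double cover of lines is thus trivial over $D'$.
The preimage of $D'$ in the \'etale cover $X\times_SS'$ of $X$ then consists of two prime divisors $T_1,T_2$ which meet along a curve.
As $[T_1]\cup[T_2]\neq0$, Lemma \ref{lem:basic}(4) shows that $\omega$ cannot vanish on both.
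Hence $\eta|_D\neq0$.

\medskip
\textbf{Step 3.} There is a smooth morphism $q$ from $S$ to an elliptic curve $A$ which is \'etale on $\Delta$.

Again we may assume that we are in case (b).
By Step 2, a component $D$ of $\Delta$ is not contracted in $\Alb(S)$.
Poincar\'e reducibility gives a map $q$ to an elliptic curve which is non-constant on $D$.
On $S'$ it becomes a surjective homomorphism up to translation, so $q$ is smooth.
The components of the preimage of $\Delta$ in $S'$ are disjoint elliptic curves, hence translates of each other.
So $q$ is non-constant, and thus \'etale, on every component of $\Delta$.

\medskip
Finally, $f$ is a submersion away from the nodes of its fibres, and these form a curve which maps isomorphically onto $\Delta$.
So $f^\ast\beta$ has no zeros whenever $\beta$ and $\beta|_\Delta$ have none.
Taking $\beta=\eta$, we see that $\omega$ has no zeros.
Taking for $\beta$ the pullback of a nonzero form on $A$, we see that $q\circ f$ is smooth.
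\end{proof}

\subsection{Del Pezzo fibrations}

\begin{theorem}\label{thm:dP}
Let $f:X\to C$ be a three-dimensional Mori fibre space over a curve, and let $\omega=f^\ast\eta$ be acyclic.
Then $C$ is elliptic, $\omega$ has no zeros and $f$ is smooth.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:curve}, $C$ is elliptic and some \'etale base change $X'\to C'$ has trivial monodromy.
It suffices to show that $\omega$ has no zeros on $X'$.
Since $X'$ is uniruled, Proposition \ref{prop:mmp} takes it to a Mori fibre space $g:X''\to T$.
By Lemma \ref{lem:blowup}, it suffices to show that $\omega$ has no zeros on $X''$.
If $T$ is a surface, this is part of Theorem \ref{thm:conic}.

Let $T$ be a curve.
As $C'$ contains no rational curve, $X'\to C'$ factors through $T$, and $T=C'$ because the fibres are connected.
A general fibre $F$ of $g$ is a blow-down of a fibre of $X'\to C'$, so the monodromy on $H^2(F,\C)$ is trivial.
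By Theorem \ref{thm:deligne}, the restriction $H^2(X'',\C)\to H^2(F,\C)$ is onto, and $[F]$ lies in its kernel.
Since $H^2(X'',\OO_{X''})=H^2(T,\OO_T)=0$, we have $b_2(X'')=\rho(X'')=2$.
Hence $b_2(F)=1$ and $F=\CP^2$.
By Theorem \ref{thm:mori}, $g$ is a $\CP^2$-bundle over the elliptic curve $C'$, and so $\omega$ has no zeros.
\end{proof}

\section{Conclusion of the argument}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:form}]
A form without zeros is acyclic by Lemma \ref{lem:twisted}.
Conversely, let $\omega$ be acyclic and let $X^{\min}$ be as in Proposition \ref{prop:mmp}.
By Theorems \ref{thm:nef}, \ref{thm:conic} and \ref{thm:dP}, $\omega$ has no zeros on $X^{\min}$.
By Lemma \ref{lem:blowup}, it has none on $X$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ABC} and \ref{thm:class}]
We have already noted that (A) $\Rightarrow$ (B).

(B) $\Rightarrow$ (C).
Let $p:X\to S^1$ be a fibre bundle.
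Write the pullback of a generator of $H^1(S^1,\Z)$ as $[\omega+\bar\omega]$ with $\omega$ holomorphic.
Then $L_{t\omega}=p^\ast N_t$, where $N_t$ is the local system on $S^1$ with monodromy $\exp(-t)$.
Let $X'$ be an \'etale cover of $X$, with induced map $p':X'\to S^1$.
The sheaves $R^ip'_\ast\C$ are local systems of finite rank.
For general $t$, the monodromy of $R^ip'_\ast\C\otimes N_t$ does not have the eigenvalue $1$ for any $i$, so these sheaves have no cohomology.
The Leray spectral sequence gives $H^\ast(X',L_{t\omega})=0$.
By Lemma \ref{lem:twisted}, $\omega$ is acyclic.

(C) $\Rightarrow$ (D).
Proposition \ref{prop:mmp} gives $\sigma$ and item (1), because the acyclic form comes from $\Alb(X^{\min})$ and does not vanish on the centres.
If $K_{X^{\min}}$ is nef, then $\kappa(X)\geq0$, and items (2) and (3) follow from Theorem \ref{thm:nef} and Lemma \ref{lem:split}.
Otherwise $\kappa(X)=-\infty$, and items (2) and (4) follow from Theorems \ref{thm:conic} and \ref{thm:dP}.
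The base of the conic bundle satisfies (A), (B) and (C), since $\eta$ is acyclic and has no zeros.

(D) $\Rightarrow$ (A).
The forms without zeros make up an open subset of $H^0(X^{\min},\Omega^1)$, which is non-empty by (2).
Those which vanish on a given centre of $\sigma$ make up a proper linear subspace by (1).
So some form without zeros vanishes on no centre, and Lemma \ref{lem:blowup} applies.
\end{proof}

\appendix
\section{}

A continuous map $p:Y\to S^1$ is a \emph{finite $\Q$-homology fibration} if all $R^ip_\ast\Q$ are local systems of finite rank.
Condition (B') of \cite{HS} asks for such a map on some CW complex $Y$ homotopy equivalent to $X$.
Let (B'') be the condition that $p$ can be chosen so that, for every finite covering $Y'\to Y$, the composite $Y'\to S^1$ is a finite $\Q$-homology fibration.

\begin{proposition}\label{prop:B''}
For smooth complex projective threefolds, (B'') is equivalent to (A).
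In particular, (A) is a homotopy invariant of such threefolds.
However, (B') does not imply (A).
\end{proposition}

\begin{proof}
Clearly (B) implies (B'').
Finite coverings and cohomology with local coefficients are homotopy invariant, so the proof of (B) $\Rightarrow$ (C) in Section \ref{sec:end} also shows (B'') $\Rightarrow$ (C).
The first two claims now follow from Theorem \ref{thm:ABC}.

For the last claim we modify an example of a rational cohomology torus from \cite{DJL}.
Let $E$ and $F$ be elliptic curves.
Let $C\to E$ be a double cover branched in two points, with involution $\iota$, and let $E'\to E$ be an \'etale double cover, with involution $\varepsilon$.
The group $\Gamma=\langle\iota,\varepsilon\rangle\simeq(\Z/2)^2$ acts on the smooth connected curve $C'=C\times_EE'$ with quotient $E$.
Let $\iota$ act on $F$ as translation by a point of order two, and let $\varepsilon$ act as $-1$.
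The diagonal action on $C'\times F$ is free, because $\iota$ acts freely on $F$, while $\varepsilon$ and $\iota\varepsilon$ act freely on $C'$.
Put
$$
S=(C'\times F)/\Gamma,\qquad X=S\times\CP^1 .
$$
Every invariant holomorphic one-form on $C'\times F$ comes from $E$, so it has zeros over the ramification points of $C'\to E$.
Hence $X$ does not satisfy (A).

Let $g:S\to E$, $a:C'\to E$ and $b:E'\to E$ be the natural maps.
Since $\iota$ acts trivially on $H^\ast(F,\Q)$,
$$
R^ig_\ast\Q=\bigl(a_\ast\Q\otimes H^i(F,\Q)\bigr)^\Gamma=\bigl(b_\ast\Q\otimes H^i(F,\Q)\bigr)^\varepsilon ,
$$
which is a local system on $E$.
By the Leray spectral sequence, the composite of $X\to E$ with a projection $E\approx S^1\times S^1\to S^1$ is a finite $\Q$-homology fibration.
So $X$ satisfies (B').
\end{proof}

The argument given for \cite[Theorem A.1]{HS} yields exactness of an Aomoto complex on $X$ itself.
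It is the passage to \'etale covers that requires (B'').

\end{document}
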